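# Localised solutions of (2+1)-dimensional spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct smooth, exponentially localised solutions of the (2+1)-dimensional Landau-Lifshitz equation which translate and precess uniformly. They exist for all values of the anisotropy coefficients, minimise the energy at fixed momentum and magnetisation, and form orbitally stable sets. In the isotropic case we obtain them at every energy between the Townes value $E_T\approx11.70$ and $8\pi$.

Nous construisons des ondes solitaires régulières et localisées de l'équation de Landau-Lifshitz en dimension (2+1) et démontrons leur stabilité orbitale. Dans le cas isotrope, toute énergie strictement comprise entre $E_T$ et $8\pi$ est atteinte.

## 1. Introduction

This paper concerns finite energy solutions of the Landau-Lifshitz equation
$$\partial_t\vec\phi=\vec\phi\times\vec F,\qquad \vec F=\Delta\vec\phi+(A\phi_3+B)e_3,\tag{1.1}$$
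and, briefly, of the nonlinear diffusion equation
$$\partial_t\vec\phi=\vec F-\vec\phi\,(\vec\phi\cdot\vec F).\tag{1.2}$$
Here $\vec\phi(x,y,t)$ is a unit vector, $e_3=(0,0,1)$, and $A,B$ are real constants.

Thomova, Winternitz and Zakrzewski [1] solved many of the reductions of these equations by two dimensional symmetry groups. Their travelling waves have infinite energy, and their finite energy solutions of (1.1) are static configurations set in rotation by the field $B$. To find a lump of finite energy which moves, one has to impose less symmetry.

There is good numerical evidence for such lumps. For $A=0$, Cooper [2] minimised the energy at fixed momentum $P$ and number of spin reversals $N$. He found solitary waves for $P/\sqrt N>3.4$, ranging from droplets of spin waves to skyrmion-antiskyrmion pairs of energy close to $8\pi$. Moving droplets with $A>0$ have been studied numerically and asymptotically [3].

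The closest rigorous results are those of Wei [4] and of Chung and Han [5], for $A=0$. They used the implicit function theorem to continue the ground state of the cubic Schrödinger equation to waves of small amplitude, and so showed that solutions with energy below $4\pi$ need not scatter. The energies obtained fill an unspecified small interval to the right of $E_T$ [5]. These papers do not establish minimality, stability, or existence at large amplitude. Other rigorous work treats precessing solutions at rest [6], and easy-plane waves which approach the equator of the sphere at infinity [7,8].

We prove that Cooper's minimisation problem has a solution for every $P/\sqrt N$ above a threshold, which lies between $3.29$ and $3.43$. This gives solitary waves of every energy in $(E_T,8\pi)$. We also prove their orbital stability, and construct stable waves for every $A$ and $B$.

We use concentration-compactness [9] and the stability argument of Cazenave and Lions [10]. We also borrow the semicontinuity argument of Brezis and Coron [11], the cutting of maps along circles used for static skyrmions [12], stretching in one direction [13], and the reflection argument of [14]. Longitudinal slices, a cut-off primitive of the area form, and the barrier $8\pi$ all appear in [8], for a different variational problem. The main new ingredient is control of the momentum, including its weak continuity, at all energies below $8\pi$.

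In the next section we write down the reduced equation and the conserved quantities. Sections 3 and 4 treat (1.1) and (1.2) respectively.

## 2. The Reduced Equation and the Conserved Quantities

Put $W=(\phi_1-i\phi_2)/(1+\phi_3)=Re^{iQ}$, as in [1]. A field invariant under the one dimensional group generated by $\partial_t+c\,\partial_x+(B-\beta)\partial_Q$ has the form
$$\vec\phi(x,y,t)=\mathcal R\big((\beta-B)t\big)\,u(x-ct,y),\tag{2.1}$$
where $\mathcal R(s)$ is the rotation by the angle $s$ about $e_3$. It solves (1.1) if and only if
$$\Delta u+|\nabla u|^2u+(Au_3+\beta)(e_3-u_3u)=c\,u\times u_x.\tag{2.2}$$

Let $X$ be the set of maps $u:\mathbb R^2\to S^2$ with $u-e_3\in H^1$. We write $\theta,\alpha$ for the polar and azimuthal angles of $u$, and set
$$m=1-u_3=\tfrac12|u-e_3|^2,\qquad q=u\cdot(u_x\times u_y),$$
$$E_x=\tfrac12\int|u_x|^2,\qquad E_y=\tfrac12\int|u_y|^2,\qquad E=E_x+E_y,\qquad N=\int m.$$
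With $A_+=\max(A,0)$ and $A_-=\min(A,0)$, we put
$$H=E+\int V,\qquad V=A_+m-\tfrac12Am^2\ge0.$$
This differs from the Hamiltonian of (1.1) by a multiple of $N$.

Mollifications of $u\in X$ have modulus tending uniformly to 1. By normalising them and cutting off, one finds that smooth maps equal to $e_3$ outside a compact set are dense in $X$ [15]. We call such maps *regular*. Since $q\in L^1$ depends continuously on $u$, the degree $\frac1{4\pi}\int q$ is an integer, and $E\ge4\pi|\deg u|$. We work in the open subset
$$\mathcal X=\{u\in X:\ \deg u=0,\ E(u)<8\pi\}.$$

To define the momentum we introduce
$$S(y)=\int_y^\infty\!\!\int_{\mathbb R}q\,dx\,dy',\qquad \epsilon(y)=\tfrac12\int|u_x|^2dx,\qquad \nu(y)=\int m\,dx.$$

**Lemma 1.** *For $u,v\in X$ and almost every $y$,*
$$8\Big|\sin\frac{S_u(y)-S_v(y)}4\Big|\le\int|u-v|\,(|u_x|+|v_x|)\,dx.\tag{2.3}$$
*If $u$ is regular and omits $-e_3$ on the line at height $y$, then $S(y)\equiv\int m\alpha_x\,dx$ modulo $4\pi$.*

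*Proof.* By density we may take $u,v$ regular. The fibre of the Hopf map over $u$ consists of the spinors
$$\zeta=e^{i\chi}\big(\cos\tfrac\theta2,\ e^{i\alpha}\sin\tfrac\theta2\big).$$
The connection form is $\mathcal A=-i\langle\zeta,d\zeta\rangle=d\chi+\frac12m\,d\alpha$, and $d\mathcal A$ is half the area form.

Lift $u$ by parallel transport in $x$, starting from $\zeta=(1,0)$ at large negative $x$. Then $\mathcal A_x=0$ and $\partial_x\mathcal A_y=q/2$. At large positive $x$ we therefore have $\zeta=(e^{-iS(y)/2},0)$. On a line where $u\ne-e_3$ we also have $\chi_x=-\frac12m\alpha_x$, which gives the second statement.

Let $\tilde\zeta$ be the corresponding lift of $v$. The vector $\zeta_x$ is orthogonal to $\zeta$ in $\mathbb C^2$ and has length $|u_x|/2$. The component of $\tilde\zeta$ orthogonal to $\zeta$ has length $|u-v|/2$. The same holds with $u$ and $v$ exchanged, so
$$|\partial_x\langle\tilde\zeta,\zeta\rangle|\le\tfrac14|u-v|(|u_x|+|v_x|).$$
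Along the line, $\langle\tilde\zeta,\zeta\rangle$ changes from $1$ to $e^{-i(S_u-S_v)/2}$. Integration gives (2.3). ∎

Taking $v=e_3$ we get
$$4|\sin(S/4)|\le\sqrt{\epsilon\nu}.\tag{2.4}$$
Equality here is the dispersion law of the one dimensional solitons of Tjon and Wright [16].

If $u\in\mathcal X$, the integrals of $q$ above and below any horizontal line are opposite. Hence
$$b_0:=\tfrac14\max|S|\le\tfrac18\int|q|\le\tfrac14\sqrt{E_xE_y}\le E/8<\pi,\tag{2.5}$$
and (2.4) gives $|S|\le(b_0/\sin b_0)\sqrt{\epsilon\nu}$. We can thus define
$$P(u)=\int S\,dy,\qquad\text{with}\qquad |P|\le\frac{b_0}{\sin b_0}\sqrt{EN}.\tag{2.6}$$
This quantity is translation invariant. When $q$ has compact support it equals $\int yq$, the momentum of Papanicolaou and Tomaras [17].

## 3. Solutions of the Landau-Lifshitz Equation

### 3.1 General procedure

Fix $\omega>0$ and $0<h<8\pi$. Put $k=\sqrt{\omega+A_+}$ and
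$$K=H+\omega N=E+k^2N-\tfrac12A\|m\|_2^2,$$
$$g(h)=\sup\{P(u)/K(u):\ u\in\mathcal X,\ 0<H(u)\le h\}.\tag{3.1}$$
The supremum is finite by (2.5) and (2.6). We call the maximisers *ground states*, and denote their set by $\mathcal G$. It is invariant under translations and under the rotations $\mathcal R$.

The Townes value is
$$E_T=\inf_{0\ne f\in H^1}\frac{2\|f\|_2^2\|\nabla f\|_2^2}{\|f\|_4^4}.\tag{3.2}$$
It equals $\int f^2\approx11.70$ for the positive decaying solution of $\Delta f-f+f^3=0$ [18], and it is less than $(2+\sqrt3)\pi$ [5].

**Theorem 1.** *Let $A,B$ be arbitrary and suppose that $g(h)>1/(2k)$. This is the case whenever*
$$(1+A_-/\omega)\,h>E_T.\tag{3.3}$$

*(a) The set $\mathcal G$ is nonempty, and compact in $H^1$ up to translations. Each $u\in\mathcal G$ has $H(u)=h$ and minimises $H$ among the maps in $\mathcal X$ with the same $N$ and $P$.*

*(b) Each $u\in\mathcal G$ solves (2.2) with constants satisfying $c>0$ and $A+\beta>c^2/4$. It is real analytic, is even about a line $y=y_0$, and tends exponentially to $e_3$.*

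*(c) For each $\eta>0$ there is $\delta>0$ with the following property. If $\vec\phi\in e_3+C(I;H^2)$ solves (1.1) on an interval $I\ni0$ and $\operatorname{dist}_{H^1}(\vec\phi(0),\mathcal G)<\delta$, then $\operatorname{dist}_{H^1}(\vec\phi(t),\mathcal G)<\eta$ for all $t\in I$.*

Given any $h\in(E_T,8\pi)$, condition (3.3) holds for every $\omega$ if $A\ge0$, and for all large $\omega$ if $A<0$.

For $A=0$, Cooper's dispersion curve is
$$\mathcal E(p)=\inf\{E(u):\ u\in\mathcal X,\ P=p\sqrt N>0\}.$$
We shall see that this set is nonempty for every $p>0$. The restriction $E<8\pi$ therefore does not affect the infimum.

**Theorem 2.** *Let $A=0$. There is a number $E_*$ with $2\sqrt3\,\pi\le E_*\le E_T$ such that:*

*(a) The conclusions of Theorem 1 hold for every $h\in(E_*,8\pi)$.*

*(b) The function $\mathcal E$ is continuous and strictly increasing, and tends to $8\pi$ as $p\to\infty$. For $p^2\le E_*$ it equals $p^2$, and for $p^2<E_*$ it is not attained. For $p^2>E_*$ it is less than $p^2$ and is attained by a ground state.*

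*(c) As $h\to8\pi$, the ground states satisfy $c^2/\beta\to0$ and $\max|S|\to4\pi$. Thus the topological charges on the two sides of some horizontal line tend to $+1$ and $-1$.*

*(d) If $u\in\mathcal X$, $u_3\ge0$ and $E\le E_T$, then $P^2\le EN$. Here $E_T$ cannot be replaced by a larger number.*

We first estimate the momentum, then solve (3.1) and study its solutions. The isotropic case is treated last.

### 3.2 Estimates for the momentum

**Lemma 2.** *Let $u_n\in\mathcal X$, $E(u_n)\le h<8\pi$ and $\|u_n-u\|_2\to0$. Then $u\in\mathcal X$ and $P(u_n)\to P(u)$.*

*Proof.* We have $u\in X$, and the fields $\nabla u_n$ and $u_n\times\partial_yu_n$ converge weakly in $L^2$ to $\nabla u$ and $u\times u_y$. If $E_D$ denotes the energy in a region $D$, then
$$E_D(v)\pm\int_Dq(v)=\tfrac12\int_D|v_x\mp v\times v_y|^2.$$
Both expressions are therefore lower semicontinuous along our sequence. On any subsequence for which the limits exist,
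$$\Big|\lim\int_Dq(u_n)-\int_Dq(u)\Big|\le\lim E_D(u_n)-E_D(u).\tag{3.4}$$

For $D=\mathbb R^2$ this gives $4\pi|\deg u|\le h-4\pi|\deg u|$, so $\deg u=0$. Adding (3.4) for the half-planes above and below height $y$, we obtain
$$\limsup|S_n(y)-S(y)|\le h/2<4\pi\quad\text{for every }y.$$
By (2.3), $\sin\frac14(S_n-S)\to0$ in $L^1$. Every subsequence thus has a further subsequence on which $S_n\to S$ almost everywhere.

Finally, $\int_Y|S_n|\le C(\int_Y\nu_n)^{1/2}$ for every measurable $Y\subset\mathbb R$, and $\nu_n\to\nu$ in $L^1$. Vitali's theorem gives $S_n\to S$ in $L^1$. ∎

**Lemma 3.** *Given $h<8\pi$ and $\delta>0$, there is $C$ such that all $u\in\mathcal X$ with $E\le h$ satisfy*
$$|P|\le(1+\delta)\sqrt{EN}+C\|m\|_2.\tag{3.5}$$

*Proof.* By Lemma 2, after increasing $h$ slightly, we may take $u$ regular. Choose $\eta>0$ with $(1+\eta)h<8\pi$. For small $m_0>0$ there is a smooth function $f$ on $[0,2]$ with $f(m)=m$ for $m\le m_0$, $f=0$ near $2$, and $|1-f'|\le1+\eta$.

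The form $f(m)d\alpha$ is smooth on $S^2$, and its differential is $f'(m)$ times the area form. By Stokes' theorem,
$$S(y)-\int f(m)\alpha_x\,dx=\int_{y'>y}(1-f')q=-\int_{y'<y}(1-f')q.$$
This number has modulus at most $(1+\eta)h/2<4\pi$.

On a line where $m\le m_0$ throughout, it is a multiple of $4\pi$ by Lemma 1, so it vanishes. Since $m|\alpha_x|\le\sqrt{m/(2-m)}\,|u_x|$, on these lines we have
$$|S|\le(1-m_0/2)^{-1/2}\sqrt{\epsilon\nu}.$$
On any other line, integration of $\partial_xm^{3/2}$ gives $m_0^{3/2}\le3\int m|u_x|dx$. The heights of such lines form a set of measure at most $C\|m\|_2$, and on it $|S|<4\pi$. Taking $m_0$ small proves (3.5). ∎

**Lemma 4.** *If $u,v\in\mathcal X$, $d=v-u$ and $\|d\|_\infty\le1$, then*
$$\Big|P(v)-P(u)+\int(u\times u_x)\cdot d\Big|\le C\|d\|_2\big(\|d_x\|_2+\|d\|_\infty\|u_x\|_2\big).\tag{3.6}$$

*Proof.* A smooth family of unit vectors $w(x,y,s)$ satisfies
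$$\partial_sq(w)=\partial_x(w\cdot w_s\times w_y)+\partial_y(w\cdot w_x\times w_s).$$
Taking $w=(u+sd)/|u+sd|$ gives
$$S_v(y)-S_u(y)=-\int_0^1\!\!\int\frac{\big(u\times(u_x+sd_x)\big)\cdot d}{|u+sd|^3}\,dx\,ds.$$
For general $u,v$ this follows, for almost every $y$, by mollifying and normalising: the left side converges uniformly and the right side in $L^1(dy)$. Now integrate in $y$ and use $|u+sd|^2=1-s(1-s)|d|^2$. ∎

### 3.3 Solution of the variational problem

**1. Stretching.** Replacing $u(x,y)$ by $u(x,y/\lambda)$ multiplies $P$, $N$, $E_x$ and $\int V$ by $\lambda$, and divides $E_y$ by $\lambda$. For $u\not\equiv e_3$, both $E_x$ and $E_y$ are positive. If $P>0$ and $H<h$, we can therefore choose $\lambda>1$ so that $H$ becomes $h$, and this strictly increases $P/K$.

**2. Trial maps.** For a nonzero real $f\in C_c^\infty$ and small $\eta$, take
$$\theta=\eta f(\eta x,\eta y),\qquad\alpha=kx.\tag{3.7}$$
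This map omits $-e_3$, so it has degree zero, and $P=kN$ by Stokes' theorem. As $\eta\to0$,
$$N\to N_0=\tfrac12\|f\|_2^2,\qquad H\to(k^2+A_+)N_0.$$
Using $\sin^2\theta=2m-m^2$, we find
$$K-2kP=\tfrac12\int|\nabla\theta|^2-\tfrac12(k^2+A)\int m^2
=\frac{\eta^2}2\Big(\|\nabla f\|_2^2-\frac{k^2+A}4\|f\|_4^4+o(1)\Big).$$
Taking $f$ small shows that $g(h)\ge1/(2k)$ always holds.

The leading coefficient is negative when $(k^2+A)N_0$ exceeds the quotient in (3.2). That quotient does not depend on the amplitude of $f$, and $(k^2+A)/(k^2+A_+)=1+A_-/\omega$. Under (3.3) we can thus make the coefficient negative while keeping $(k^2+A_+)N_0<h$. This proves that (3.3) implies $g(h)>1/(2k)$.

**3. Compactness.**

**Lemma 5.** *Let $u_n\in\mathcal X$, $H(u_n)\to h\in(0,8\pi)$ and $P(u_n)/K(u_n)\to\ell$, where $\ell\ge g(h)$ and $\ell>1/(2k)$. Then $\ell=g(h)$ and, after translations, a subsequence converges in $H^1$ to a ground state.*

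*Proof.* By (2.6), $N(u_n)$ is bounded. So $K(u_n)$ is bounded above and away from zero.

Suppose that $\|m_n\|_2\to0$ on a subsequence. Then $K\ge2k\sqrt{EN}+o(1)$, and (3.5) gives $\ell\le1/(2k)$, a contradiction. Hence $\|u_n-e_3\|_4$ stays away from zero. Summing the Gagliardo-Nirenberg inequality over unit squares $D$ gives
$$\|w\|_4^4\le C\sup_D\|w\|_{L^2(D)}^2\,\|w\|_{H^1}^2.$$
After translations, a subsequence of $u_n$ therefore converges weakly to some $u\not\equiv e_3$.

Choose $R_n\to\infty$ so slowly that $\|u_n-u\|_{L^2(r<2R_n)}\to0$, where $r,\vartheta$ are polar coordinates. By averaging, there is $r_n\in[R_n,2R_n]$ such that the $H^1$ norm of $u_n-e_3$ on the circle $r=r_n$ tends to zero. Its supremum on that circle then tends to zero as well. Let $z_n$ be the normalisation of
$$e_3+(1-|r-r_n|)_+\big(u_n(r_n,\vartheta)-e_3\big).$$
Then $z_n=u_n$ on the circle and $\|z_n-e_3\|_{H^1}\to0$.

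Let $v_n$ equal $u_n$ inside the circle and $z_n$ outside. Let $w_n$ equal $z_n$ inside and $u_n$ outside. For $F=E,N,H,K,\deg$ and $S(y)$ we have exactly
$$F(v_n)+F(w_n)=F(u_n)+F(z_n).\tag{3.8}$$
For large $n$, the degrees of $v_n$ and $w_n$ are opposite and the sum of their energies stays below a number less than $8\pi$. Both degrees must vanish. Hence $v_n,w_n\in\mathcal X$, and (3.8) holds for $P$ too, with $P(z_n)\to0$.

Since $\|v_n-u\|_2\to0$, Lemma 2 gives $u\in\mathcal X$ and $P(v_n)\to P(u)$. Moreover
$$0<H(u)\le\liminf H(v_n)\le h,\qquad\limsup H(w_n)\le h-H(u)<h.\tag{3.9}$$
Put $J=\ell K-P$. By (3.9) and the definition of $g$, we have $J(u)\ge0$ and $J(w_n)\ge0$ for large $n$. We also have $\liminf J(v_n)\ge J(u)$ and $J(v_n)+J(w_n)\to0$. It follows that
$$J(u)=0,\qquad K(v_n)\to K(u),\qquad J(w_n)\to0.$$

Thus $\ell=g(h)$ and $u$ is a ground state. Stretching shows that $H(u)=h$. By (3.9), $H(w_n)\to0$, and so $P(w_n)\to0$ by (2.6). Since $J(w_n)\to0$, we get $K(w_n)\to0$ and $K(u_n)\to K(u)$.

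Each of the three terms $E$, $\omega N$, $\int V$ of $K$ is lower semicontinuous, so each converges. As $\|u-e_3\|_{H^1}^2=2E+2N$, the convergence is strong. ∎

By stretching, (3.1) has a maximising sequence with $H=h$, and every ground state has $H=h$. Lemma 5 then gives both existence and compactness. A map with the same $N$ and $P$ as a ground state but smaller $H$ would have larger $P/K$, which is impossible. This proves Theorem 1(a).

### 3.4 Properties of the solutions

**Lemma 6.** *A weak solution $u\in X$ of (2.2) is real analytic. If $\kappa^2:=A+\beta-c^2/4>0$, then $u-e_3$ and $\nabla u$ decay exponentially.*

*Proof.* We use the following theorem of Sharp and Topping [19]. Suppose that $w\in H^1$ solves $-\Delta w=\Omega\cdot\nabla w+f$ on the unit disc, where $\Omega\in L^2$ is an antisymmetric matrix of vector fields and $f\in L^p$, $1<p<2$. Then $w\in W^{2,p}_{loc}$. If $\|\Omega\|_2$ is small enough, the interior $W^{2,p}$ norm is at most $C(\|f\|_p+\|w\|_1)$.

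Equation (2.2) has this form, with $w=u-e_3$, $\Omega_{ij}=u_i\nabla u_j-u_j\nabla u_i$ and $|f|\le C(|w|+|\nabla w|)$. Taking $p=3/2$ gives $\nabla u\in L^6_{loc}$, and hence $u\in W^{2,3}_{loc}\subset C^{1,1/3}_{loc}$. Schauder theory makes $u$ smooth, and smooth solutions of analytic elliptic systems are analytic [20]. The same estimates on distant unit discs show that $u-e_3$ and $\nabla u$ tend to zero at infinity.

The function $\psi=e^{-icx/2}(u_1+iu_2)$ then satisfies
$$\Delta\psi=\kappa^2\psi+o(1)(|\psi|+|\nabla\psi|)\quad\text{as }r\to\infty.$$
Therefore $\Delta|\psi|^2\ge\kappa^2|\psi|^2$ for large $r$, and the maximum principle gives $|\psi|^2\le Ce^{-\kappa r}$. Interior estimates give the decay of $\nabla u$. ∎

Below, $\delta$ denotes the derivative at $s=0$ along $(u+s\xi)/|u+s\xi|$, with $\xi\in C_c^\infty(\mathbb R^2;\mathbb R^3)$. By Lemma 4, $\delta P=-\int(u\times u_x)\cdot\xi$.

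**Lemma 7.** *If $u\in\mathcal X$ and $\delta H=0$ for all $\xi$, then $u\equiv e_3$.*

*Proof.* Such a map solves (2.2) with $c=0$ and $\beta=-A_-$, so it is analytic. The tensor
$$T_{ij}=\partial_iu\cdot\partial_ju-\delta_{ij}\big(\tfrac12|\nabla u|^2+V\big)$$
is integrable and divergence free. Testing it against cut-offs of the vector field $(x,y)$ gives $\int V=0$. If $A\ne0$, then $u$ takes only the values $\pm e_3$, and so $u\equiv e_3$.

If $A=0$, then $T$ is traceless. Its components are harmonic and integrable, so they vanish. This means that $u_x=\pm u\times u_y$ at each point, and by analyticity one sign holds everywhere. Hence $E=4\pi|\deg u|=0$. ∎

Now let $u\in\mathcal G$ and write $g=g(h)$. By maximality, $\delta P-g\,\delta K\le0$ for every $\xi$ with $\delta H<0$. Since the linear functional $\delta H$ is not zero, this implies $\delta P-g\,\delta K=\mu\,\delta H$ for some $\mu\ge0$. With $\tau=g/(g+\mu)\in(0,1]$, we obtain
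$$\delta H+\tau\omega\,\delta N=(\tau/g)\,\delta P.$$
This is the weak form of (2.2), with
$$c=\tau/g>0,\qquad\beta=\tau\omega-A_-.\tag{3.10}$$
Because $g>1/(2k)$,
$$c^2/4<\tau^2(\omega+A_+)\le\tau\omega+A_+=A+\beta.$$
Lemma 6 gives analyticity and exponential decay.

Choose a line $y=y_0$ which divides $H(u)$ equally. Let $u^\pm$ be the even extensions of the two halves of $u$. They have degree zero and $H=h$. The function $S_{u^\pm}$ is even about $y_0$ and agrees with $S_u$ on the corresponding half-line.

For $J=gK-P$ we thus have $J(u^+)+J(u^-)=2J(u)=0$, and both terms are nonnegative. So $u^+$ is a ground state, and hence analytic. It agrees with $u$ on a half-plane, and therefore everywhere. This proves Theorem 1(b).

### 3.5 Stability

A solution in $e_3+C(I;H^2)$ has $\partial_t\vec\phi\in C(I;L^2)$. Integration by parts shows that $N$ and $H$ are constant, and the degree is constant by continuity. If the degree is zero and $H<8\pi$, the solution therefore stays in $\mathcal X$. Applying Lemma 4 to two nearby times gives
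$$\frac{dP}{dt}=-\int(\vec\phi\times\vec\phi_x)\cdot(\vec\phi\times\vec F)=-\int\vec\phi_x\cdot\vec F=0.$$

Suppose that Theorem 1(c) fails. Then there are solutions $\vec\phi_n$ and times $t_n$ such that $\vec\phi_n(0)$ approaches $\mathcal G$, while $\vec\phi_n(t_n)$ stays at distance at least $\eta$ from $\mathcal G$. After translating and extracting a subsequence, $\vec\phi_n(0)$ converges to a ground state.

By Lemma 2 and the conservation laws, the maps $\vec\phi_n(t_n)$ have $H\to h$ and $P/K\to g(h)$. By Lemma 5, a subsequence of them approaches $\mathcal G$. This contradiction completes the proof of Theorem 1.

### 3.6 The isotropic case

Let $A=0$. A dilation fixes $E$ and multiplies $P$ and $\sqrt N$ by the same factor, and the reflection $x\to-x$ reverses $P$. We may thus take $\omega=1$. Optimising over dilations gives
$$\Gamma(h):=4g(h)^2=\sup\{P^2/(EN):\ u\in\mathcal X,\ 0<E\le h\}.$$
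This function is nondecreasing and at least 1, and it exceeds 1 for $h>E_T$. We define $E_*=\sup\{h:\Gamma(h)=1\}$.

**1. The lower bound for $E_*$.** Let $0<E\le2\sqrt3\,\pi$ and put $b(y)=S(y)/4$. The Cauchy-Schwarz inequality gives $b'^2\le\frac18\epsilon\int|u_y|^2dx$, and $b$ vanishes at $\pm\infty$. Wirtinger's inequality in the variable $\int_{-\infty}^y\epsilon$, which ranges over an interval of length $E_x$, yields
$$\int\epsilon\,b^2dy\le\frac{E_x^2}{\pi^2}\cdot\frac{E_y}4.$$
If $\epsilon$ has zeros, add a small positive integrable function to it and pass to the limit.

The function $\Psi(b)=3(\sin^{-2}b-b^{-2})=1+b^2/5+2b^4/63+\cdots$ is a series in $b^2$ with positive coefficients. By (2.4),
$$\frac{P^2}N\le\int\epsilon\,\frac{b^2}{\sin^2b}\,dy\le E_x+\Psi(b_0)\frac{E_x^2}{12\pi^2}E_y.\tag{3.11}$$
The quotient $(\Psi(b)-1-b^2/5)/b^4$ increases, and at $b=\pi/2$ it is $0.047\ldots<1/20$.

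Put $s=E_y/E$. By (2.5), $b_0<\pi/2$ and $b_0^2\le15s/2$. Hence
$$\Psi(b_0)\le1+\tfrac32s+\tfrac{45}{16}s^2<1+2s+3s^2<(1-s)^{-2}.$$
Since $E_x^2\le12\pi^2(1-s)^2$, (3.11) gives $P^2<EN$. Thus $2\sqrt3\,\pi\le E_*\le E_T$, and Theorem 2(a) follows.

**2. Continuity of $\Gamma$.** By Lemma 7, every nonconstant $u\in\mathcal X$ is an $H^1$ limit of maps of smaller energy. So $\Gamma$ is left continuous. If $\Gamma(h+)>\Gamma(h)$, there would be maps with $E\to h$ and $P/K\to g(h+)>g(h)\ge1/2$, contrary to Lemma 5. So $\Gamma$ is continuous. Stretching a ground state shows that it increases strictly on $[E_*,8\pi)$.

**3. The limit $h\to8\pi$.** Let $\chi$ be a smooth cut-off, equal to 1 on $[0,1]$ and to 0 beyond 2. Consider the map with stereographic coordinate
$$W=\frac{\lambda\,\chi(r/L)}{x+i(|y|-1)}.$$
It is even in $y$, so its degree is zero.

Without the cut-off, each half-plane is mapped conformally onto the Riemann sphere with a disc removed. This disc has diameter $\lambda$ and its boundary passes through $W=0$. The total energy is then $8\pi-2\pi\lambda^2+O(\lambda^4)$. The cut-off changes it by at most $C\lambda^2/L^2$. We fix $L$ so large that $E<8\pi$ for all small $\lambda$.

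As $\lambda\to0$, we have $N\to0$ by dominated convergence. The density $q$, which is supported in a fixed disc, converges to opposite point masses of size $4\pi$ at $(0,\pm1)$. Hence $|P|\to8\pi$, and so $\Gamma(h)\to\infty$ as $h\to8\pi$.

For ground states, (2.6) now forces $b_0\to\pi$, while (3.10) gives $c^2/(4\beta)=\tau/\Gamma(h)\to0$. This proves Theorem 2(c).

**4. The dispersion curve.** The function $h\Gamma(h)$ is an increasing homeomorphism of $(0,8\pi)$ onto $(0,\infty)$. Given $p$, let $h\Gamma(h)=p^2$. Every competitor for $\mathcal E(p)$ satisfies $p^2\le E\,\Gamma(E)$, so $\mathcal E(p)\ge h$.

If $h>E_*$, a ground state gives equality, and $h<p^2$. If $h\le E_*$, then $h=p^2$. In this case the maps (3.7) with $N_0=p^2$, stretched by factors tending to 1, are competitors whose energies tend to $p^2$.

If the infimum were attained with $p^2<E_*$, stretching the minimiser would give $\Gamma>1$ at an energy below $E_*$. This proves Theorem 2(b).

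**5. Maps into a hemisphere.** We apply (3.2) to two functions at once. This was suggested by the use of (3.2) for the square of the Townes profile in [5].

Let $u_3\ge0$ and $0<E\le E_T$. Put $\sigma=\sin\frac\theta2$, $\gamma=\cos\frac\theta2\ge1/\sqrt2$, and
$$a=\frac{\int\sigma^4}{\int\sigma^2},\qquad b=\Big(\frac{\int(1-\gamma)^4}{\int(1-\gamma)^2}\Big)^{1/2},\qquad\lambda=1-b\in[1/\sqrt2,1).$$
By (3.2),
$$\tfrac12\int|\nabla\theta|^2=2\int\big(|\nabla\sigma|^2+|\nabla\gamma|^2\big)\ge E\,(a+b^2).$$
The form $m\,d\alpha$ is smooth on the hemisphere, and the approximation by regular maps preserves $u_3\ge0$. So $P=\int m\alpha_x$, and
$$P^2\le\int\sin^2\theta\,\alpha_x^2\int\frac{\sigma^2}{\gamma^2}\le2E(1-a-b^2)\int\frac{\sigma^2}{\gamma^2}.\tag{3.12}$$

The function $G=(1-\gamma)^2\big((1-\gamma)^2-b^2\big)$ has integral zero, and $(\lambda-\gamma)G\ge0$. We have
$$\sigma^4\Big(\frac{\lambda^2}{\gamma^2}-1\Big)=\rho(\gamma)\,G,\qquad\rho(\gamma)=\frac{(1+\gamma)^2(\lambda+\gamma)}{\gamma^2(2-\lambda-\gamma)}.$$
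On $[1/\sqrt2,1]$ the function $\rho$ increases, because $\rho'/\rho\ge2-2/(\gamma+\gamma^2)>0$. Thus $\rho(\gamma)G\le\rho(\lambda)G$, and integration gives $\lambda^2\int\sigma^4/\gamma^2\le\int\sigma^4$.

Since $\sigma^2/\gamma^2=\sigma^2+\sigma^4/\gamma^2$ and $N=2\int\sigma^2$, (3.12) becomes
$$\frac{P^2}{EN}\le\frac{(1-a-b^2)(\lambda^2+a)}{\lambda^2}\le1.$$
The last inequality holds because the two factors in the numerator sum to $2\lambda$. The maps (3.7) lie in the hemisphere, so $E_T$ is the best constant. This completes the proof of Theorem 2.

## 4. Solutions of the Nonlinear Diffusion Equation

The same reduction gives no moving lumps for (1.2). Suppose that (2.1) solves (1.2), with $u-e_3\in H^2$. The functional $H+(B+A_-)N$ is constant in time, because it is invariant under translations and under $\mathcal R$. By (1.2), its time derivative is $-\int|\partial_t\vec\phi|^2$. The solution is therefore static. In particular $c\,\partial_xu_3=0$, so $c\ne0$ forces $u\equiv e_3$.

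## 5. Conclusions

Passing from the two dimensional subgroups of [1] to one dimensional ones gives moving solutions of (1.1) with finite energy, for every $A$ and $B$. Their profiles are characterised variationally and are not given in closed form.

For $A=0$, the energies now cover the whole interval $(E_T,8\pi)$, whereas [4,5] reach only a neighbourhood of its left end. Theorem 2 confirms the main features of the dispersion curve computed in [2]. The transition from free spin waves to solitary waves occurs at $p_*=\sqrt{E_*}$, with $3.29<p_*<3.43$, in agreement with the numerical value $3.4$.

Theorem 1(c) shows that the failure of dispersion found in [4,5] is not confined to special initial data. At every energy in $(E_T,8\pi)$, including those below $4\pi$, all $H^2$ solutions starting in an $H^1$ neighbourhood of $\mathcal G$ stay close to $\mathcal G$ for as long as they exist.

Several questions remain open. We have not proved that the perturbed solutions exist for all time. We have not proved that ground states are unique up to symmetries, so the stability is that of the set $\mathcal G$, and we do not know whether the waves of [4,5] are ground states. Finally, we expect that $E_*=E_T$, but we have proved that $E_T$ is the exact threshold only for maps into a hemisphere.
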